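# A short proof of the index and singularity bound for min-max minimal hypersurfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chodosh, Liokumovich and Spolaor proved that the width of a closed Riemannian manifold is realized by a minimal hypersurface $V$ with
$$\mathcal H^0(\mathfrak h_{\rm nm}(V))+\operatorname{Index}(V)\le 1,$$
and deduced generic regularity theorems from this bound. We give a short proof of these results. The hypersurface is constructed directly, using the submodularity of perimeter and the Schoen–Simon compactness theorem. Almgren–Pitts theory is not used.

## Introduction

Minimal hypersurfaces can be singular once the ambient dimension reaches $8$. In that dimension, Smale [Sm] removed the singularities of homological minimizers by a small change of metric, using the foliations of Hardt–Simon [HS]. When there is no homology to minimize in, one turns to min-max hypersurfaces, whose tangent cones are not known to minimize area. Chodosh, Liokumovich and Spolaor [CLS] nevertheless obtained the following three theorems.

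Throughout, $M^{n+1}$ is closed and connected, and $n\ge7$. Minimal hypersurfaces are closed and embedded, with singular set of dimension at most $n-7$. We write $\mathcal S_0(\Sigma)$ for the set of singular points having a *regular* tangent cone, meaning one of multiplicity one that is smooth away from its vertex.

**Theorem 0.1 (Positive Ricci curvature in dimension 8).** *For $n=7$, an open dense subset of the $C^{2,\alpha}$ metrics with $\operatorname{Ric}>0$ admit a smooth minimal hypersurface.*

**Theorem 0.2 (Arbitrary curvature in dimension 8).** *For $n=7$, a dense set of $C^{2,\alpha}$ metrics admit a minimal hypersurface with at most one singular point.*

**Theorem 0.3 (Higher dimensions).** *A dense set of $C^{2,\alpha}$ metrics admit a minimal hypersurface with $\mathcal H^0(\mathcal S_0)\le1$. Among metrics with $\operatorname{Ric}>0$, a dense set admit one with $\mathcal S_0=\emptyset$.*

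Two later works are closely related.

- Li–Wang [LW] removed the curvature assumption for generic smooth metrics in dimension $8$. Their proof takes Theorem 0.4 below as an input.
- Bellettini–Marshall-Stevens [BMS] showed that, when $\operatorname{Ric}>0$, Allen–Cahn min-max hypersurfaces minimize area near isolated singularities. This gives another route to generic regularity in that setting.

### 0.1. Detailed description of results

Let $P$ denote perimeter, and give the Caccioppoli sets the distance $\operatorname{Vol}(E\Delta F)$. A *sweepout* is a continuous path from $\emptyset$ to $M$. The *width* $W$ is the infimum over sweepouts of $\sup P$. It is positive by the isoperimetric inequality.

Let $\mathcal R$ be the class of stationary integral varifolds whose support is a smooth embedded hypersurface outside a closed set of dimension at most $n-7$. The index of $V\in\mathcal R$ is that of its regular part.

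An *inner homotopy* of a set $\Omega$ in an open set $U$ is a continuous path $\Omega_t\subset\Omega$, $t\in[0,1]$, with
$$\Omega_0=\Omega,\qquad \Omega_t\Delta\Omega\subset U,\qquad P(\Omega_t)\le P(\Omega),\qquad P(\Omega_1)<P(\Omega).$$
*Outer homotopies* are defined with $\Omega_t\supset\Omega$. Near any of its points $p$, $\operatorname{supp}V$ bounds a set $\Omega$, unique up to complement. We say $p\in\mathfrak h_{\rm nm}(V)$ if $\Omega$ has both an inner and an outer homotopy in every small ball about $p$. In [CLS] the homotopies are also required to be nested, which can only make $\mathfrak h_{\rm nm}$ smaller.

The main theorem of [CLS], from which the others are derived, is the following.

**Theorem 0.4 (Index and singularity bound).** *There is $V\in\mathcal R$ of mass $W$ such that*
$$\mathcal H^0(\mathfrak h_{\rm nm}(V))+\operatorname{Index}(V)\le1 .$$
*If equality holds, then $\operatorname{supp}V$ minimizes area in a small ball about each point outside $\mathfrak h_{\rm nm}(V)$.*

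*Moreover, $V=\sum_i\kappa_i|\Sigma_i|$ for finitely many disjoint minimal hypersurfaces $\Sigma_i$, with $\kappa_i\le2$. If $\Sigma_i$ is one-sided then $\kappa_i=2$, and if some $\kappa_j=2$ then every $\Sigma_i$ is stable. For $n=7$ the singular set is finite.*

In the equality case we obtain minimality on both sides, where [CLS] obtains it on one. Finiteness of the singular set appears in the statement in [CLS] without a restriction on $n$, but for $n>7$ both proofs give only the dimension bound.

**Remark.** The bound also controls the set $\mathcal S_{\rm nm}$ of [CLS], where $V$ is a $C^1$ perturbation of a cone that minimizes on neither side. Indeed, inserting a one-sided competitor for the cone at scale $s$ changes the area by $-s^n(c+o(1))$ with $c>0$. Varying $s$ gives both homotopies, so $\mathcal S_{\rm nm}\subset\mathfrak h_{\rm nm}$.

### 0.2. Overview of the proof

The proof in [CLS] starts from the monotonization theorem of Chambers–Liokumovich [CL]. It constructs an optimal nested sweepout, improves it to a "non-excessive" one, and then applies the Almgren–Pitts pull-tight and regularity theory [Pi]. We replace all of these steps by one partition and one dichotomy.

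The sets of perimeter less than $W$ split into two classes, one containing $\emptyset$ and the other containing $M$, which are separated in a one-sided sense. We then ask whether a set can change class by a modification inside an arbitrarily small ball.

- If it cannot, a connectedness argument gives a set of perimeter $W$ that minimizes perimeter in small balls. Its regularity is classical.
- If it can, near a point $p$, take two sets from opposite classes that agree outside a small ball about $p$, and minimize their perimeters simultaneously. The resulting boundary is stable outside the ball. Shrinking the ball gives a stable hypersurface of mass $W$.

The remaining assertions follow from the separation of the two classes.

Several ideas are borrowed. The chains in Proposition 2.1 and their uncrossing come from Bienstock–Seymour's work on graph searching [BS]. Lemma 1.1 is a variant of the interpolation lemma of [CLS]. The alternative between a local minimum and a mountain pass is in the spirit of Hofer [Ho], and producing stable hypersurfaces by constrained minimization goes back to Pitts [Pi]. Deforming in two disjoint regions (Proposition 3.3) and localizing the index follow [CLS]. The surgery in Section 4 follows [HS, Sm, CLS]. We prove all of these steps in the form needed.

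### 0.3. Organization of the paper

Section 1 lists the results we quote and proves an interpolation lemma. Section 2 constructs the partition. Theorem 0.4 is proved in Section 3, and Theorems 0.1–0.3 in Section 4.

## 1. Geometric preliminaries

### 1.1. Notation and standard results

Sets are Caccioppoli sets modulo null sets, represented by their points of density one. Perimeter is lower semicontinuous, has compact sublevel sets, and is submodular:
$$P(E\cap F)+P(E\cup F)\le P(E)+P(F).\tag{1.1}$$
Suppose $\partial Q$ lies in a finite union $Z$ of geodesic spheres that carry no perimeter of $E$ or $F$. Then
$$P\big((E\setminus Q)\cup(F\cap Q)\big)\le P(E)-P(E,Q)+P(F,Q)+\mathcal H^n\big(Z\cap(E\Delta F)\big).\tag{1.2}$$
See [Ma] for these facts.

We call $V$ *stable* if
$$\int(|A|^2+\operatorname{Ric}(\nu,\nu))\zeta^2\le\int|\nabla\zeta|^2\qquad\text{for all }\zeta\in C^1_c(\operatorname{Reg}V).$$
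This implies index zero, also for one-sided components. For an open set $O$, define $\mathcal R(O)$ in the same way as $\mathcal R$. Besides the monotonicity formula and the constancy theorem, the proof of Theorem 0.4 quotes three results.

**(R1)** (De Giorgi, Simons, Federer; see [Ma, Si1].) If $E$ minimizes perimeter in a ball about each point of $O$, then $|\partial E|\in\mathcal R(O)$. For $n=7$, its singular points are isolated and have regular tangent cones.

**(R2)** (Schoen–Simon [SS].) A sequence of stable two-sided hypersurfaces in $\mathcal R(O)$ with bounded area subconverges to a stable varifold in $\mathcal R(O)$. The convergence is smooth, with finitely many sheets, near regular points of the limit. For $n=7$, stable elements of $\mathcal R(O)$ have discrete singular set.

**(R3)** (Ilmanen [Il].) Two stationary integral hypersurface varifolds whose supports meet in an $\mathcal H^{n-2}$-null set have disjoint supports.

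Consequently, each $V\in\mathcal R$ is a finite sum $\sum\kappa_i|\Sigma_i|$, where the $\Sigma_i$ are the closures of the components of $\operatorname{Reg}V$ and are pairwise disjoint.

We write the proofs for a smooth metric. Sections 1–3 need more than a $C^2$ metric only insofar as the quoted results do. Like [CLS], we take the quoted regularity theory to apply to $C^2$ metrics, and to $C^{2,\alpha}$ metrics in Section 4. The one step that changes for $C^{2,\alpha}$ metrics is treated in Remark 4.3.

### 1.2. Interpolation

**Lemma 1.1.** *For every $\varepsilon>0$ there is $\delta>0$ such that any two sets with $\operatorname{Vol}(E\Delta F)\le\delta$ are joined by a path along which $P\le\max\{P(E),P(F)\}+\varepsilon$.*

*Proof.* Fix $r$ so small that geodesic balls of radius at most $2r$ have perimeter at most $\varepsilon/2$. Cover $M$ by balls $B_r(x_1),\dots,B_r(x_N)$. By the coarea formula, choose $r_i\in(r,2r)$ so that $\partial B_{r_i}(x_i)$ carries no perimeter of $E$ or $F$ and meets $E\Delta F$ in area at most $2\delta/r$. Put
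$$Q_i=B_{r_i}(x_i)\setminus\bigcup_{k<i}B_{r_k}(x_k),\qquad a_i=P(F,Q_i)-P(E,Q_i).$$

Change $E$ to $F$ on one cell $Q_i$ at a time, in order of increasing $a_i$. The partial sums of the $a_i$ then form a convex sequence from $0$ to $P(F)-P(E)$. By (1.2), every intermediate set has perimeter at most $\max\{P(E),P(F)\}+2N\delta/r$.

Two consecutive sets $G,G'$ agree outside some $B_{r_i}(x_i)$. Join them by $G\setminus B_s(x_i)$ with $s$ increasing from $0$ to $r_i$, followed by $G'\setminus B_s(x_i)$ with $s$ decreasing to $0$. This costs at most a further $\varepsilon/2$. Take $\delta=\varepsilon r/(4N)$. ∎

## 2. Separating the sets below the width

**Proposition 2.1 (Separation).** *There is a partition $\{P<W\}=\mathcal C^-\sqcup\mathcal C^+$, with $\emptyset\in\mathcal C^-$ and $M\in\mathcal C^+$, that has the following property. For every $c<W$ there is $\delta(c)>0$ such that*
$$F^\pm\in\mathcal C^\pm,\quad P(F^\pm)\le c\quad\Longrightarrow\quad \operatorname{Vol}(F^+\setminus F^-)>\delta(c).\tag{2.1}$$

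*Proof.* A *$(c,\delta)$-chain* is a finite sequence $\emptyset=X_0,X_1,\dots,X_N$ with
$$P(X_i)\le c,\qquad \operatorname{Vol}(X_i\setminus X_{i-1})\le\delta .$$
Thus a chain must grow slowly but may shrink freely. Put $F\in\mathcal C^-$ if there is $c<W$ such that, for every $\delta>0$, some $(c,\delta)$-chain ends at $F$. Let $\mathcal C^+$ be the rest of $\{P<W\}$. By construction, $\mathcal C^-$ is preserved by following a path with $\sup P<W$, and by passing to a subset of perimeter less than $W$.

Let $\delta(c)$ be given by Lemma 1.1 with $\varepsilon=(W-c)/2$. Suppose that $F\in\mathcal C^-$, that $P(F),P(G)\le c$, and that $\operatorname{Vol}(G\setminus F)\le\delta(c)$. By (1.1), one of $F\cap G$ and $F\cup G$ has perimeter at most $c$. In the first case, pass from $F$ to $F\cap G$ and interpolate to $G$. In the second, interpolate from $F$ to $F\cup G$ and pass to $G$. Either way $G\in\mathcal C^-$, which proves (2.1).

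It remains to show that $M\notin\mathcal C^-$. Otherwise, for some $c<W$, a $(c,\delta(c))$-chain ends at $M$. Among such chains of a fixed length, minimize first $\sum P(X_i)$ and then $\sum\operatorname{Vol}(X_i)$. This is possible by compactness.

Suppose $X_{i-1}\not\subset X_i$ for some $i$. Then neither set is an endpoint of the chain. Replacing $X_i$ by $X_{i-1}\cup X_i$, or $X_{i-1}$ by $X_{i-1}\cap X_i$, preserves the bounds on growth. Minimality applied to the first replacement gives $P(X_{i-1}\cup X_i)\ge P(X_i)$. Hence $P(X_{i-1}\cap X_i)\le P(X_{i-1})$ by (1.1). The second replacement therefore lowers the total volume without raising the total perimeter, a contradiction.

So the chain is nested, and consecutive terms are within distance $\delta(c)$. Lemma 1.1 turns it into a sweepout with $\sup P\le(W+c)/2<W$, which is impossible. ∎

From now on we use only (2.1) and the fact that $\emptyset\in\mathcal C^-$ and $M\in\mathcal C^+$. These properties are invariant under taking complements and exchanging the two classes. We refer to this as *symmetry*. The following are immediate from (2.1).

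**(a)** A path with $\sup P<W$ stays in one class.

**(b)** If $F_j\in\mathcal C^\pm$, $F_j\to F$ and $\liminf P(F_j)<W$, then $F\in\mathcal C^\pm$.

**(c)** Within $\{P<W\}$, the class $\mathcal C^-$ is closed under subsets and $\mathcal C^+$ under supersets.

**Lemma 2.2.** *Let $E_j\in\mathcal C^-$ converge to $E$. If $P(G)<\liminf P(E_j\cup G)$, then $E\cap G\in\mathcal C^-$.*

*In particular, every $F\subset E$ with $P(F)<P(E)$ lies in $\mathcal C^-$. Symmetrically, if $E\in\overline{\mathcal C^+}$, then every $F\supset E$ with $P(F)<P(E)$ lies in $\mathcal C^+$.*

*Proof.* By (1.1),
$$\limsup P(E_j\cap G)\le W+P(G)-\liminf P(E_j\cup G)<W.$$
Apply (c) and then (b) to $E_j\cap G$. For the second claim take $G=F$, and use $E_j\cup F\to E$ with lower semicontinuity. ∎

## 3. Construction of the hypersurface and proof of Theorem 0.4

A *pass* is a set in $\overline{\mathcal C^-}\cap\overline{\mathcal C^+}$. A point $p\in M$ is a *switching point* if, for every $r>0$, there are $F^\pm\in\mathcal C^\pm$ with $F^-\Delta F^+\subset B_r(p)$.

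### 3.1. Existence

**Proposition 3.1.** *If there is no switching point, then some set $E$ with $P(E)=W$ minimizes perimeter in a ball about every point. Moreover, $E$ is either a local minimum of $P$ or a pass.*

*Proof.* If some $E$ with $P(E)\le W$ lies outside $\overline{\mathcal C^-}\cup\overline{\mathcal C^+}$, then all sets near $E$ have perimeter at least $W$, and we are done.

Otherwise $\{P\le W\}=\overline{\mathcal C^-}\cup\overline{\mathcal C^+}$. If these two compact sets were disjoint, they would have disjoint open neighborhoods. By compactness, the union of the neighborhoods would contain $\{P\le W+\varepsilon\}$ for some $\varepsilon>0$, and hence a sweepout. This contradicts the connectedness of $[0,1]$. So there is a pass $E=\lim E_j^\pm$, with $E_j^\pm\in\mathcal C^\pm$.

Fix $q\in M$. Since $q$ is not a switching point, there is $r>0$ such that two sets in $\{P<W\}$ agreeing outside $B_r(q)$ lie in the same class. By the coarea formula, after passing to a subsequence there is a ball $U=B_s(q)$, $s<r$, whose boundary carries no perimeter of $E$ or $E_j^\pm$ and satisfies $\mathcal H^n(\partial U\cap(E_j^\pm\Delta E))\to0$. For either sign, we claim that
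$$F\Delta E\Subset U,\quad P(F,U)<\liminf P(E_j^\pm,U)\quad\Longrightarrow\quad F\in\mathcal C^\pm.\tag{3.1}$$
Indeed, by (1.2) the sets $(E_j^\pm\setminus U)\cup(F\cap U)$ have $\limsup P<W$. They eventually lie in $\mathcal C^\pm$ by the choice of $r$, and they converge to $F$. So (b) applies.

By (3.1) and lower semicontinuity, a competitor with $P(F,U)<P(E,U)$ would lie in both classes. Thus $E$ minimizes perimeter in $U$.

Finally, suppose $P(E)<W$. By symmetry assume $E\in\mathcal C^+$. Then $P(E_j^-)\to W$ by (b). Along a subsequence, the measures $P(E_j^-,\cdot)$ converge to a measure $\mu\ge P(E,\cdot)$ of mass $W$. Choose $q$ in the support of $\mu-P(E,\cdot)$. Then (3.1) with $F=E$ gives $E\in\mathcal C^-$, a contradiction. ∎

**Proposition 3.2.** *Let $p$ be a switching point. Then there are $E_j^\pm\in\mathcal C^\pm$ converging to a pass $E$, and radii $r_j\to0$, such that:*

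1. *outside $\overline B_{r_j}(p)$, the sets $E_j^\pm$ agree and minimize perimeter in small balls;*
2. *both sequences $|\partial E_j^\pm|$ converge to a stable $V=\sum\kappa_i|\Sigma_i|\in\mathcal R$ of mass $W$;*
3. *$\partial E$ is the union of those $\Sigma_i$ for which $\kappa_i$ is odd.*

*Proof.* Fix $r>0$. For some $c<W$, the family of pairs
$$\{(F^-,F^+)\in\mathcal C^-\times\mathcal C^+:\ P(F^\pm)\le c,\ F^-\Delta F^+\subset B_r(p)\}$$
is nonempty. It is compact by (b). Let $(E^-,E^+)$ minimize $P(F^-)+P(F^+)$ in it.

Take $D\Subset M\setminus\overline B_r(p)$ with $\operatorname{Vol}(D)\le\delta(c)$. Replacing $E^\pm$ by $E^\pm\Delta D$ changes both perimeters by the same amount. If this amount were negative, the new pair would still belong to the family, by (2.1), contradicting minimality. So outside $\overline B_r(p)$, the set $E^-$ minimizes perimeter against all changes of small volume. By (R1), its boundary there is a stable minimal hypersurface.

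Let $r=r_j\to0$, and pass to a subsequence with $E_j^\pm\to E$ and $|\partial E_j^-|\to V$. By (R2), $V$ is a stable element of $\mathcal R(M\setminus\{p\})$.

*No mass is lost.* Suppose $\|V\|(M\setminus\{p\})<c<W$. For small fixed $s$ and large $j$, the sets $E_j^-\setminus B_s(p)$ and $E_j^+\cup B_s(p)$ have perimeter at most $c$. They lie in $\mathcal C^-$ and $\mathcal C^+$ respectively, by (c). They differ only by $B_s(p)$, which contradicts (2.1) once $\operatorname{Vol}(B_s(p))\le\delta(c)$. Hence $\|V\|(M\setminus\{p\})=W$. Since $P(E_j^\pm)<W$, it follows that $\|V\|(\{p\})=0$ and that $|\partial E_j^+|\to V$ as well.

*Extension across $p$.* Put $\rho=\operatorname{dist}(\cdot,p)$ and $m(s)=\|V\|(B_s(p))$. Cutting off a field $\eta(\rho)\rho\nabla\rho$ inside $B_s(p)$ changes the first variation by $O(m(s))=o(1)$. So $V$ is stationary for these fields. They are the only fields used in the monotonicity formula at $p$, so $m(s)\le Cs^n$.

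Cutting off an arbitrary vector field now costs $O(m(s)/s)$, and cutting off a test function in the stability inequality costs $O(m(s)/s^2)$. Both tend to zero, so $V$ is stationary and stable in $M$. Since $n\ge7$, adding $p$ to the singular set preserves the dimension bound. Thus $V\in\mathcal R$.

Finally, $P(E,\cdot)\le\|V\|$. Near a regular point of $\Sigma_i\setminus\{p\}$, the boundary $\partial E_j^-$ consists of $\kappa_i$ sheets, across which $E_j^-$ alternates with its complement. This gives (3). ∎

### 3.2. No cancellation

**Proposition 3.3.** *Let $E$ be a pass with $P(E)=W$ that has both an inner and an outer homotopy in $U$. Then $P(F)\ge P(E)$ whenever $F\Delta E\Subset M\setminus\overline U$ and $\operatorname{Vol}(F\Delta E)$ is sufficiently small.*

*Proof.* If $P(F)<P(E)$, then by (1.1) the same is true of $F\cup E$ or $F\cap E$. By symmetry it therefore suffices to treat $F=E\cup D$, with $D$ disjoint from $E$.

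Let $E_t$ be the inner homotopy, and put $c=P(E_1)<W$. Suppose $P(F)<W$ and $\operatorname{Vol}(D)\le\delta(c)$. Lemma 2.2 gives $E_1\in\mathcal C^-$ and $F\in\mathcal C^+$. The two modifications of $E$ take place in disjoint closed sets, so
$$P(E_t\cup D)=P(E_t)+P(F)-W\le P(F)<W.$$
By (a), $E_1\cup D\in\mathcal C^+$. This set has perimeter less than $c$ and exceeds $E_1$ only by $D$, contradicting (2.1). ∎

**Corollary 3.4.** *Let $E$ be a pass with $P(E)=W$ and $V=|\partial E|\in\mathcal R$. Then $\operatorname{Index}(V)\le1$. If $q\in\mathfrak h_{\rm nm}(V)$, then $E$ minimizes perimeter near every other point, so $\mathfrak h_{\rm nm}(V)=\{q\}$.*

*Proof.* For the second claim, apply Proposition 3.3 to small balls about $q$.

If the index is at least $2$, some smooth compact domain in $\operatorname{Reg}V$ has two negative Dirichlet eigenvalues. Either two of its components are unstable, or it has a sign-changing eigenfunction $u$ with negative eigenvalue. In the latter case $\{u>0\}$ and $\{u<0\}$ are both unstable.

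In either case there are smooth $\phi_1,\phi_2\ge0$ with disjoint compact supports in $\operatorname{Reg}V$ and negative second variation. The variations $\pm\phi_1\nu$ give both homotopies in a small neighborhood $U$ of $\operatorname{supp}\phi_1$. The variation $\phi_2\nu$ then contradicts Proposition 3.3. ∎

### 3.3. Cancellation

**Proposition 3.5.** *In Proposition 3.2, suppose $P(E)<W$. Then every $\kappa_i\le2$. Near each of its points, $\Sigma_i$ minimizes area on one side if $\kappa_i=1$, and on both sides if $\kappa_i=2$.*

*Proof.* By symmetry assume $E\in\mathcal C^+$. If $B$ is any sufficiently small ball, then $E\setminus B\in\mathcal C^+$ by (2.1). By (c), no member of $\mathcal C^-$ contains $E\setminus B$. Lemma 2.2 therefore gives
$$P(F)\ge P(E)\quad\text{whenever }E\setminus B\subset F\subset E,\tag{3.2}$$
$$\|V\|(D)\le P(D)\quad\text{whenever }D\subset B\text{ is open}.\tag{3.3}$$
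For (3.3), take $G=M\setminus D$ and note that $\liminf P(E_j^-\cup G)\ge\liminf P(E_j^-,D)\ge\|V\|(D)$.

Apply (3.3) to a normal cylinder over a small disk in $\operatorname{Reg}\Sigma_i$, and let its height tend to zero. This gives $\kappa_i\le2$. If $\kappa_i=1$, then $\Sigma_i$ coincides locally with $\partial E$, and (3.2) is the desired one-sided minimality.

If $\kappa_i=2$, write $\Sigma_i=\partial\Omega$ in $B$, and let $F$ be a competitor with $D=F\Delta\Omega\Subset B$. We approximate $D$ from outside, as in [CT]. Radial mollifications $u_k$ of $\chi_D$, taken in a chart, satisfy $u_k\to\frac12$ on $\partial^*D$ and $\int|\nabla u_k|\to P(D)$. By the coarea formula, Fatou's lemma and lower semicontinuity,
$$\liminf P(\{u_k>t\})=P(D)\qquad\text{for almost every }t\in(0,1).$$
Fix such a $t<\frac12$. Each point of $\partial^*D$ eventually lies in $\{u_k>t\}$, so (3.3) yields $\|V\|(\partial^*D)\le P(D)$. Since $\partial^*F=\partial^*\Omega\,\Delta\,\partial^*D$ up to null sets,
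$$P(F,B)-P(\Omega,B)=P(D)-2\,\mathcal H^n(\Sigma_i\cap\partial^*D)\ge0.\qquad∎$$

### 3.4. Proof of Theorem 0.4

There are three cases.

**(I) There is no switching point.** Take $V=|\partial E|$, with $E$ from Proposition 3.1. It minimizes area near every point, so $V\in\mathcal R$ and $\mathfrak h_{\rm nm}(V)=\emptyset$. Its index is $0$ if $E$ is a local minimum, and at most $1$ otherwise, by Corollary 3.4.

**(II) There is a switching point, and $P(E)=W$ in Proposition 3.2.** Then $V=|\partial E|$ is stable. Corollary 3.4 gives the bound and the equality case.

**(III) There is a switching point, and $P(E)<W$.** Then $V$ is stable. Proposition 3.5 gives $\mathfrak h_{\rm nm}(V)=\emptyset$ and $\kappa_i\le2$.

In every case, a component of multiplicity one is part of $\partial E$ and hence two-sided. Multiplicity two occurs only in (III), where $V$ is stable. For $n=7$, the singular set is finite by (R1) or (R2). ∎

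## 4. Proof of Theorems 0.1, 0.2 and 0.3

We use Allard's theorem and the regularity and compactness theory for almost minimizers of perimeter [Ma, Si1], together with two further results.

**(R4)** (Simon [Si2].) A point of $\mathcal S_0(\Sigma)$ is an isolated singular point. Near it, $\Sigma$ is a $C^1$ perturbation of its unique tangent cone.

**(R5)** (Hardt–Simon [HS, Theorem 2.1], with the maximum principle.) Let $\mathbf C=\partial\Omega_{\mathbf C}$ be a regular minimizing cone. If $F\subset\Omega_{\mathbf C}$ minimizes perimeter in $\mathbb R^{n+1}$, then $\partial F$ is either $\mathbf C$ or smooth.

### 4.1. Surgery procedure

In this subsection all hypersurfaces have multiplicity one.

**Lemma 4.1.** *If $\Sigma=\partial\Omega$ minimizes perimeter near $q\in\mathcal S_0(\Sigma)$, then in some ball about $q$ it is a varifold limit of smooth minimal hypersurfaces.*

*Proof.* Take small concentric balls $B\Subset B'$ about $q$. By (R4) and the connectedness of the link of the cone, $\Sigma\setminus\{q\}$ is smooth and connected in each of them. The set $\Omega$ is the only minimizer among sets that agree with it outside $B$. Indeed, any other would minimize in $B'$, so its boundary would contain $\Sigma\cap B'$ by unique continuation, and the two areas are equal.

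Choose $h\in C_c^\infty(B\setminus\{q\})$ with $h\ge0$ and $h\not\equiv0$ on $\Sigma$. For $t>0$, let $\Omega_t$ minimize $P(F)+t\int_Fh$ among sets that agree with $\Omega$ outside $B$. By (1.1) we may take $\Omega_t\subset\Omega$. By uniqueness, $\Omega_t\to\Omega$ as $t\to0$, and the boundaries converge smoothly in $B\setminus\{q\}$.

The outward mean curvature of $\partial\Omega_t$ is $-th\le0$. If $\partial\Omega_t$ touched $\Sigma$ at a point of $B$ that is regular for both, the strong maximum principle and connectedness would give $\Sigma\cap B\subset\partial\Omega_t$. This would force $h=0$ on $\Sigma$. So they meet in $B$ only at singular points, and (R3) gives $q\notin\partial\Omega_t$.

Work in a smaller ball about $q$ whose closure avoids $\operatorname{supp}h$. Suppose $\partial\Omega_t$ has singular points $x_t$ there, along a sequence $t\to0$. Then $x_t\to q$ and $x_t\ne q$. Dilate about $q$ by $\operatorname{dist}(x_t,q)^{-1}$. A subsequence of the $\Omega_t$ converges to a minimizer lying on one side of the tangent cone, with a singular point on the unit sphere. This contradicts (R5). ∎

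**Lemma 4.2 (Gluing).** *Let $Z$ be a set of isolated singular points of $\Sigma\in\mathcal R$. Suppose that, in a ball about each $q\in Z$, $\Sigma$ is a varifold limit of minimal hypersurfaces $\Sigma^q_j$.*

*Then there are a metric $g'$, arbitrarily close to $g$, and a $g'$-minimal $\Sigma'\in\mathcal R$ such that each singular point $x$ of $\Sigma'$ satisfies one of the following:*

1. *$x\in\operatorname{Sing}\Sigma\setminus Z$, and $\Sigma$ and $\Sigma'$ have the same tangent cones at $x$;*
2. *near $x$, we have $g'=g$ and $\Sigma'$ coincides with some $\Sigma_j^q$.*

*Proof.* Enumerate $Z=\{q_k\}$. Choose disjoint small balls $B_{r_k}(q_k)$ with
$$r_k\le2^{-k-2}\min\{1,\operatorname{dist}(q_k,\operatorname{Sing}\Sigma\setminus\{q_k\})\}.$$
By Allard's theorem, on an annulus in the $k$-th ball, $\Sigma_j^{q_k}$ is the graph over $\Sigma$ of a function $u_j\to0$ in $C^\infty$. Join $\Sigma_j^{q_k}$ on the inside to $\Sigma$ on the outside by the graph of $\chi u_j$, where $\chi$ is a fixed cutoff. The mean curvature $H$ of the result is supported in the annulus and tends to zero smoothly.

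For the metric $e^{2f}g$, the mean curvature becomes $e^{-f}(H+n\partial_\nu f)$. It vanishes if we take
$$f=f_k=-\tfrac1n\,t\,\eta(t)H .$$
Here $t$ is the signed distance to the new graph, $\eta$ is a fixed cutoff equal to $1$ near $0$, and $H$ is extended constantly along normals. Choose $j$ so large that $\|f_k\|_{C^k}\le2^{-k}\varepsilon$ and the new area in the ball is at most $Cr_k^n$.

Do this in every ball, and put $g'=e^{2\sum f_k}g$. The resulting $\Sigma'$ is stationary, as the limit of the finite stages. The balls accumulate only on $\operatorname{Sing}\Sigma$, so $\Sigma'\in\mathcal R$.

Let $x\in\operatorname{Sing}\Sigma\setminus Z$. Any ball meeting $B_s(x)$ has $r_k\le2^{-k}s$, and the least such $k$ tends to infinity as $s\to0$. The modifications in $B_s(x)$ thus have area $o(s^n)$, so the tangent cones at $x$ are unchanged. All other singular points of $\Sigma'$ satisfy (2). ∎

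**Remark 4.3 ($C^{2,\alpha}$ metrics).** If $g$ is only $C^{2,\alpha}$, the mean curvature $e$ of the cut-off graph is small in $C^{0,\alpha}$. We correct the graph so that its mean curvature is small in $C^{2,\alpha}$.

Write it as the graph of $w$ over a smooth compact hypersurface $N$ with boundary, in smooth tubular coordinates. Let $d$ be a smooth defining function for $\partial N$. For $z$ in a small ball of $C^{2,\alpha}(N)$, we have $H(w+z)=e+L_zz$. Here $L_z$ is linear and uniformly elliptic, with coefficients bounded in $C^{0,\alpha}$ and, for a suitable orientation, positive principal part. For a large fixed $\Lambda$,
$$(L_z-\Lambda d^{-2})\,d^5\le-d^3.$$
Since $e$ is supported in a fixed interior region, this barrier gives a unique solution $y=O(d^5)$ of $(L_z-\Lambda d^{-2})y=-e$. By Schauder estimates at scale $d$, both $y$ and $d^{-2}y$ extend by zero with $C^{2,\alpha}$ norm at most $C\|e\|_{C^{0,\alpha}}$.

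Schauder's fixed point theorem, applied to $z\mapsto y$ in the $C^2$ topology, gives $z$ with $H(w+z)=\Lambda d^{-2}z$. This mean curvature is small in $C^{2,\alpha}$, so the new graph is bounded in $C^{3,\alpha}$. It therefore has a defining function $t$, bounded in $C^{2,\alpha}$, with unit gradient along it. With this $t$, and $H$ extended vertically, the formula above gives $f_k$ small in $C^{2,\alpha}$.

### 4.2. Proof of Theorems 0.2 and 0.3

Section 3 provides $\Sigma\in\mathcal R$ and a point $p$ such that, near every $q\ne p$, $\Sigma$ is a multiplicity one limit of boundaries that minimize perimeter in small balls.

- In case (I), take $\Sigma=\partial E$ and the constant sequence.
- In case (II), take $\Sigma=\partial E$ and the sequence $\partial E_j^-$.
- In case (III), some $\kappa_i$ equals $2$. Take $\Sigma=\Sigma_i$ and the constant sequence.

Apply Lemma 4.2 at all isolated singular points other than $p$. By (R4), the new hypersurface $\Sigma'$ minimizes perimeter near each point of $\mathcal S_0(\Sigma')\setminus\{p\}$. Apply Lemma 4.2 again at these points, now with the smooth approximations from Lemma 4.1. The result $\Sigma''$ satisfies $\mathcal S_0(\Sigma'')\subset\{p\}$.

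If $n=7$, all singular points of $\Sigma$ are isolated. By (R1), those of $\Sigma'$ other than $p$ lie in $\mathcal S_0(\Sigma')$. Hence $\operatorname{Sing}\Sigma''\subset\{p\}$.

If $\operatorname{Ric}>0$, no nonzero $V\in\mathcal R$ is stable. To see this, test the stability inequality with the constant function, cut off near the $\mathcal H^{n-2}$-null singular set. So we are in case (I), where $\Sigma$ minimizes near every point. Lemmas 4.1 and 4.2 then remove all of $\mathcal S_0(\Sigma)$. ∎

### 4.3. Proof of Theorem 0.1

For $n=7$, the last paragraph gives a smooth two-sided minimal hypersurface $\Sigma$ for a dense set of metrics with $\operatorname{Ric}>0$. Let $t$ be a defining function with unit gradient along $\Sigma$. The metric $e^{2\varepsilon t^2}g$ keeps $\Sigma$ minimal and shifts its Jacobi spectrum by $2n\varepsilon$. So $\Sigma$ is nondegenerate for all small $\varepsilon>0$. Admitting a smooth nondegenerate minimal hypersurface is an open condition on the metric, by the implicit function theorem [Wh]. ∎
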